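# The $K\times 2$ X Channel with Delayed or Hybrid CSIT: Exact Degrees of Freedom for Any Number of Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fast fading X channel in which $K\ge2$ separate single-antenna transmitters have messages for two single-antenna receivers. With delayed channel state information at the transmitters (CSIT), the sum degrees of freedom (DoF) are shown to be
$$\frac{2}{2-\kappa_K},\qquad \kappa_K=\frac13\prod_{w=2}^{K-1}\frac{w^3}{w^3-1}.$$
This gives $6/5$, $21/17$ and $91/73$ for $K=2,3,4$, and increases to about $1.2593$. The converse holds for arbitrary codes. For $K=2$, the value $6/5$ was known to be optimal only among linear schemes. For $K\ge3$, both the scheme and the converse are new. Allowing common messages, we also obtain the DoF region under all nine hybrid models in which each receiver's channel is known perfectly, with delay, or not at all. Finally, $\kappa_K$ is shown to be the secure DoF of the blind wiretap channel with delayed CSIT and $K-1$ helpers. The key to the converses is a sharp lower bound on the ratio of the entropies at the two receivers.

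## I. Introduction

The high-SNR capacity of a wireless network depends strongly on what its transmitters know about the channel. The X channel, in which every transmitter has a message for every receiver, is a basic example. With perfect CSIT, interference alignment gives $4/3$ DoF for two transmitters and two receivers [2], and $2K/(K+1)$ DoF for $K$ transmitters and two receivers [3]. Without CSIT, one DoF remains [4].

Under fast fading, feedback is outdated when it arrives. Maddah-Ali and Tse [5] showed that it is nevertheless useful. A multi-antenna transmitter can rebuild what one receiver overheard and resend it to the other, which achieves $4/3$ DoF with two receivers. Separate transmitters cannot do this directly, because none of them knows the overheard sum.

For the $2\times2$ X channel with delayed CSIT, $8/7$ DoF were achieved in [6] and $6/5$ in [7]. Schemes for more receivers appear in [7]–[9]. Lashgari, Avestimehr and Suh [10] proved that $6/5$ is optimal among linear schemes, by showing that the ranks at the two receivers differ by a factor of at most $3/2$. The corresponding inequality for entropies was left as a conjecture. Their linear analysis was extended to two multi-antenna transmitters in [11]. To the best of our knowledge, the best bounds for the $K\times2$ channel with unrestricted coding have been $6/5$ and $4/3$, for every $K\ge2$.

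The two receivers may also supply different kinds of feedback. Wang and Varanasi [1] studied the two-user MIMO broadcast channel with a common message under all nine such hybrid models. Their key lemma bounds a ratio of ranks by reducing a linear code to its individual slots. In each slot, the signal either is fully resolved by the receiver whose channel is unknown, or fills that receiver's signal space.

In this paper, we prove a similar dichotomy for arbitrary codes and separate transmitters, and thereby determine the DoF of the $K\times2$ X channel. For an arbitrary code, the two alternatives occur together, at different amplitude levels. The receiver resolves all inputs above a certain level, and its observation is filled below that level (Lemma 1). We apply this after revealing the data of each possible subset of transmitters. The result is a second-order difference inequality in the size of the subset, whose solution gives $\kappa_K$ (Lemma 2). A matching scheme removes the transmitters, one at a time, from the sums that the unintended receiver has overheard.

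We use several known ideas.

- The collision estimates follow the aligned image set method of Davoodi and Jafar [12], who proved the no-CSIT case of Lemma 2.
- The choice of level in Lemma 1 is in the spirit of the projection theorems of [13], [14].
- For the empty subset, our difference inequality is an entropy version of a step in [10].
- The scheme builds on partial interference nulling [6]–[8] and the exchange of overheard signals in [5].
- Common messages are handled as in [1], by requiring only one receiver to decode them.

*Notation:* $[K]=\{1,\dots,K\}$, and logarithms are in base 2. For $z\in\mathbb C$, $\langle z\rangle$ is a nearest point of $\mathbb Z[i]$. The floor function and the norm $\|\cdot\|_\infty$ act on real and imaginary parts separately. Constants in $O(\cdot)$ depend only on $K$. For block length $n$ and power $P\geq 16$, we write $A\lesssim B$ if $A\le B+O(n\log\log P)$.

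## II. System Model and DoF

The outputs at time $t$ are
$$Y_1(t)=\sum_{j=1}^K h_j(t)X_j(t)+Z_1(t),\qquad Y_2(t)=\sum_{j=1}^K g_j(t)X_j(t)+Z_2(t).$$
All channel coefficients and noise samples are i.i.d. $\mathcal{CN}(0,1)$. Each transmitter satisfies $\frac1n\sum_t\mathbb E|X_j(t)|^2\le P$. The collection $\mathcal H$ of all channel coefficients is known to both receivers when they decode.

The channel vector of each receiver has one of three CSIT states. At time $t$, all transmitters know it up to time $t$ (state P), up to time $t-1$ (state D), or not at all (state N). A model is named by the states of Receivers 1 and 2, in that order. Thus 'DD' is the usual delayed CSIT model.

Transmitter $j$ has a message $W_{1j}$ for Receiver 1, a message $W_{2j}$ for Receiver 2, and a message $W_{0j}$ for both. The messages are independent and uniform. Let $\Omega_j$ consist of the messages and any private randomness of Transmitter $j$. The $\Omega_j$ are independent of each other, of the channels and of the noise. The input $X_j(t)$ is an arbitrary function of $\Omega_j$ and the available CSIT. We write $\Omega_S=(\Omega_j)_{j\in S}$ and $W_r=(W_{rj})_{j\in[K]}$, and let $R_r$ be the total rate of $W_r$.

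**Definition 1.** The DoF region is the closure of the set of nonnegative triples $(d_1,d_2,d_0)$ for which rates $R_r=d_r\log P+o(\log P)$ are achievable with vanishing error probability. The sum DoF is the maximum of $d_1+d_2$ over this region.

Put
$$p_0=0,\qquad p_u=\prod_{w=2}^{u}\frac{w^2-w+1}{w(w-1)}\quad(u\ge1),\qquad \kappa_K=\frac{K-1}{K\,p_K}.\tag{1}$$
Then $\kappa_2=1/3$ and $\kappa_{K+1}/\kappa_K=K^3/(K^3-1)$, which gives the formula in the abstract. Define
$$\theta(\mathrm P)=1-\frac1K,\qquad\theta(\mathrm D)=\kappa_K,\qquad\theta(\mathrm N)=0,$$
and let $\theta_r$ be the value of $\theta$ at the CSIT state of Receiver $r$.

The converses use the quantized signals
$$\bar X_j(t)=\langle X_j(t)\rangle,\qquad \bar Y_1(t)=\Big\langle\sum_jh_j(t)\bar X_j(t)\Big\rangle,\qquad \bar Y_2(t)=\Big\langle\sum_jg_j(t)\bar X_j(t)\Big\rangle .$$
A signal without a time index denotes the whole sequence. The elementary properties of these signals are collected in Lemma 3 in the Appendix.

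## III. Main Results

Section III-A proves the entropy ratio inequality and treats delayed CSIT. Section III-B treats common messages under all hybrid models, and Section III-C treats secrecy. The converses are given here. Achievability is proved in Sections IV and V.

### A. The X channel under delayed CSIT

We begin with a single slot.

**Lemma 1.** *Let $X$ be a random vector in $\mathbb Z[i]^K$ with $\mathbb E\|X\|^2<\infty$. Let $g$ have i.i.d. $\mathcal{CN}(0,1)$ entries and be independent of $X$, and put $Y=\langle\sum_jg_jX_j\rangle$. There is a nonnegative integer-valued function $\sigma=\sigma(X)$ such that, with $U=\lfloor X/2^\sigma\rfloor$ and $\eta=\mathbb E\log((\sigma+1)(\sigma+2))$,*
$$H(\sigma)\le\eta,\qquad \mathbb E\sigma\le H(Y|g)+5,\tag{2}$$
$$H(\sigma,U)+2\mathbb E\sigma\le H(Y|g)+3\eta+O(1),\tag{3}$$
$$H(\sigma,U\mid Y,g)\le3\eta+O(1).\tag{4}$$

*Proof.* Let $\mu$ be the law of $X$. For $k\ge0$, put $\lambda_k=1/((k+1)(k+2))$, so that $\sum_k\lambda_k=1$. Define
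$$B_k(x)=\mu\{x':\|x'-x\|_\infty<2^k\},\qquad C_k(x)=\mu\{x':\lfloor x'/2^k\rfloor=\lfloor x/2^k\rfloor\}.$$
For $x$ in the support of $\mu$, let $\sigma(x)$ be the smallest $k$ that maximizes $4^{-k}B_k(x)/\lambda_k$. The maximum exists because this positive sequence tends to zero.

Two distinct inputs $x,x'$ give the same output only if $|\sum_jg_j(x_j-x_j')|^2\le2$. The sum has law $\mathcal{CN}(0,\|x-x'\|^2)$, so
$$\Pr(x\text{ and }x'\text{ give the same output})\le 2/\|x-x'\|^2 .\tag{5}$$
Let $q(x)$ be the probability that an independent sample from $\mu$ gives the same output as $x$. Grouping the points $x'\neq x$ according to $2^{k-1}\le\|x'-x\|_\infty<2^k$, we get
$$q(x)\le8\sum_{k\ge0}4^{-k}B_k(x)\le 8\cdot4^{-\sigma(x)}B_{\sigma(x)}(x)/\lambda_{\sigma(x)}.$$
Jensen's inequality over $g$ now gives
$$H(Y|g)\ge-\mathbb E\log q(X)\ge2\mathbb E\sigma-\mathbb E\log B_\sigma(X)-\eta-3.\tag{6}$$
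Since $B_\sigma\le1$ and $\log(1/\lambda_k)\le k+2$, the second part of (2) follows. The first part is Gibbs' inequality for the distribution $(\lambda_k)$.

The set defining $B_k(x)$ lies in the $3^{2K}$ cubes of side $2^k$ that equal or touch the cube of $x$. Summing over cubes gives $\mathbb E[B_k(X)/C_k(X)]\le9^K$ for each $k$. Hence $\mathbb E[\lambda_\sigma B_\sigma(X)/C_\sigma(X)]\le9^K$, and therefore
$$\mathbb E\log B_\sigma(X)\le\mathbb E\log C_\sigma(X)+\eta+K\log9 .$$
Gibbs' inequality for the distribution $(k,u)\mapsto\lambda_k\,\mu\{x:\lfloor x/2^k\rfloor=u\}$ gives
$$H(\sigma,U)\le\eta-\mathbb E\log C_\sigma(X).$$
Substituting these two bounds in (6) proves (3).

Finally,
$$H(\sigma,U|Y,g)=H(\sigma,U)+H(Y|\sigma,U,g)-H(Y|g).$$
By Lemma 3(c), $H(Y|\sigma,U,g)\le2\mathbb E\sigma+O(1)$. Thus (3) implies (4). ∎

We can now prove the key result.

**Lemma 2.** *Let $V$ be any subcollection of the messages. For every code, and for any CSIT state of Receiver 1,*
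$$(1-\theta_2)\,H(\bar Y_1\mid V,\mathcal H)\lesssim H(\bar Y_2\mid V,\mathcal H).\tag{7}$$
*The same statement holds with the receivers exchanged.*

*Proof.* All entropies and mutual informations below are conditioned on $(V,\mathcal H)$. Under this conditioning, the $\Omega_j$ are independent and $\bar X_j$ is a function of $\Omega_j$.

Put $D=H(\bar Y_1)$. Let $a_s$ be the average of $H(\bar Y_2|\Omega_S)$ over all sets $S$ of size $s$, and put $\delta_s=a_s-a_{s+1}$. Thus $\delta_s$ is the average of $I(\Omega_j;\bar Y_2|\Omega_S)$ over $|S|=s$ and $j\notin S$. We must show that $(1-\theta_2)D\lesssim a_0$.

*Case 1: state P.* Lemma 3(d) with $\sigma=0$ gives $H(\bar X_j|\bar Y_2,\Omega_{[K]\setminus j})=O(n)$. Therefore, in every CSIT state,
$$D\le\sum_jH(\bar X_j)=\sum_jH(\bar X_j|\Omega_{[K]\setminus j})\lesssim K a_{K-1}.\tag{8}$$
Since $a_{K-1}\le a_0$, this proves (7) for state P.

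*Case 2: state D.* We proceed in four steps.

*Step 1: splitting each slot.* Fix $S\subset[K]$ with $|S|=s\le K-2$. Let
$$F_t=\big(V,\ \Omega_S,\ (h(\tau))_{\tau\le n},\ (g(\tau),\bar Y_2(\tau))_{\tau<t}\big).$$
Because the CSIT is delayed, $g(t)$ is independent of $(F_t,\bar X(t))$. Apply Lemma 1 to the conditional law of $\bar X(t)$ given $F_t$. This defines a level $\sigma(t)$ and coarse inputs $U_j(t)=\lfloor\bar X_j(t)/2^{\sigma(t)}\rfloor$. The vectors $g(\tau)$ with $\tau>t$ are independent of all these variables, so they may be added to the conditioning.

By (2) and Lemma 3(a), $\frac1n\sum_t\mathbb E\sigma(t)\le\log P+O(1)$. Jensen's inequality then gives
$$\sum_t\mathbb E\log\big((\sigma(t)+1)(\sigma(t)+2)\big)\lesssim0 .$$
Summing (2)–(4) over $t$, we obtain for the sequences $\sigma$ and $U=(U_1,\dots,U_K)$
$$H(\sigma)\lesssim0,\qquad 2\sum_t\mathbb E\sigma(t)\lesssim H(\bar Y_2|\Omega_S),\qquad H(U|\bar Y_2,\Omega_S)\lesssim0.\tag{9}$$
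By Lemma 3(c), $H(\bar Y_1|\sigma,U)\lesssim2\sum_t\mathbb E\sigma(t)$. Consequently,
$$D\lesssim H(\bar Y_2|\Omega_S)+\sum_{j=1}^KH(U_j).\tag{10}$$
Also, $U_j$ is a function of $(\Omega_j,\sigma)$. Hence, for any random variables $A$ and $B$,
$$I(U_j;A|B)\le I(\Omega_j;A|B)+H(\sigma)\lesssim I(\Omega_j;A|B).\tag{11}$$

*Step 2: transmitters outside $S$.* For $j\notin S$, (9), (11) and independence give
$$H(U_j)\lesssim I(U_j;\bar Y_2,\Omega_S)\lesssim I(\Omega_j;\bar Y_2|\Omega_S).\tag{12}$$

*Step 3: transmitters inside $S$.* Let $l\in S$ and $S'=S\setminus\{l\}$. By (11),
$$H(U_l)\lesssim I(\Omega_l;\bar Y_2|\Omega_{S'})+H(U_l|\bar Y_2,\Omega_{S'}).$$
By Lemma 3(d), $U_l$ has entropy $O(n)$ given $\bar Y_2$, $\sigma$ and the other $U_j$. Those with $j\in S'$ are functions of $(\Omega_{S'},\sigma)$. Hence
$$H(U_l|\bar Y_2,\Omega_{S'})\lesssim\sum_{j\notin S}H(U_j|\bar Y_2,\Omega_{S'}).$$
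For each $j\notin S$, (9) and (11) give
$$H(U_j|\bar Y_2,\Omega_{S'})\lesssim I(U_j;\Omega_l|\bar Y_2,\Omega_{S'})\lesssim I(\Omega_j;\Omega_l|\bar Y_2,\Omega_{S'}).$$
Expanding $I(\Omega_j;\bar Y_2,\Omega_l|\Omega_{S'})$ in both orders shows that the last term equals $I(\Omega_j;\bar Y_2|\Omega_S)-I(\Omega_j;\bar Y_2|\Omega_{S'})$. We conclude that
$$H(U_l)\lesssim I(\Omega_l;\bar Y_2|\Omega_{S'})+\sum_{j\notin S}\big[I(\Omega_j;\bar Y_2|\Omega_S)-I(\Omega_j;\bar Y_2|\Omega_{S'})\big].\tag{13}$$

*Step 4: averaging.* Substitute (12) and (13) in (10), and average over $S$:
$$D\lesssim a_s+(K-s)\delta_s+s\delta_{s-1}+s(K-s)(\delta_s-\delta_{s-1}).$$
The terms with a factor $s$ are absent when $s=0$. Put $\psi_s=D-a_s$, so that $\psi_{s+1}=\psi_s+\delta_s$. The inequality becomes
$$\psi_s+s(K-s-1)\delta_{s-1}\lesssim(s+1)(K-s)\delta_s,\qquad0\le s\le K-2.\tag{14}$$

Let $f_s$ be the solution of the corresponding equality with $f_0=1$, as in Lemma 4. All coefficients in (14) are nonnegative. Induction on $s$ therefore gives
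$$\psi_0(f_{s+1}-f_s)\lesssim\delta_s,\qquad \psi_0f_{s+1}\lesssim\psi_{s+1}\qquad(0\le s\le K-2).$$
Lemma 4 shows that $f_{K-1}=p_K$, and (8) says that $K\psi_{K-1}\lesssim(K-1)D$. Hence
$$D-a_0=\psi_0\lesssim\frac{K-1}{Kp_K}D=\kappa_KD,$$
which is (7).

*Case 3: state N.* This is the argument of [12], adapted to our input constraint. Fix $V$ and all the $h(t)$. Then $\bar X$ is independent of the channel of Receiver 2. Let $\nu$ be the law of $\bar Y_1$, and put $b_t=4(\|h(t)\|+\sqrt2)^2$.

Suppose that input sequences $x,x'$ give outputs $y,y'$ at Receiver 1. Since the inputs are lattice points, $|y_t-y_t'|\le(\|h(t)\|+\sqrt2)\|x_t-x_t'\|$. By (5), they give the same output at Receiver 2 with probability at most $\prod_tb_t/(1+|y_t-y_t'|^2)$. As in (6),
$$H(\bar Y_2)\ge-\mathbb E\log Q(\bar Y_1),\qquad Q(y)=\sum_{y'}\nu(y')\prod_t\frac{b_t}{1+|y_t-y_t'|^2}.$$

Let $\omega(z)=1/(1+|z|^2/P)$. For $z'\in\mathbb Z[i]$, splitting according to whether $|z-z'|\ge|z|$ gives
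$$\sum_{z\in\mathbb Z[i]}\frac{\omega(z)}{1+|z-z'|^2}\le2\sum_{z\in\mathbb Z[i]}\frac{\omega(z)}{1+|z|^2}\le c\log P$$
for an absolute constant $c$. By Jensen's inequality,
$$\mathbb E\log\frac{Q(\bar Y_1)\prod_t\omega(\bar Y_1(t))}{\nu(\bar Y_1)}\le\sum_t\log(c\,b_t\log P).$$
Therefore
$$H(\bar Y_1)\le H(\bar Y_2)+\sum_t\log(c\,b_t\log P)+\sum_t\mathbb E\log\big(1+|\bar Y_1(t)|^2/P\big).$$
Averaging over $V$ and $h$, and using Lemma 3(a), gives $D\lesssim a_0$. ∎

**Theorem 1.** *For every $K\ge2$, the sum DoF of the $K\times2$ X channel with delayed CSIT is $2/(2-\kappa_K)$.*

*Proof.* Fano's inequality and Lemma 3(a),(b) give, with conditioning on $\mathcal H$ understood,
$$nR_2\lesssim n\log P-H(\bar Y_2|W_2),\qquad nR_1\lesssim H(\bar Y_1|W_2).\tag{15}$$
Lemma 2 with $V=W_2$ yields $d_2+(1-\kappa_K)d_1\le1$. Adding the symmetric inequality proves the converse. Achievability is shown in Section V-A. ∎

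**Table I.** Sum DoF under delayed CSIT

| $K$ | 2 | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|---|
| $\kappa_K$ | $1/3$ | $8/21$ | $36/91$ | $256/637$ | $0.4118\ldots$ |
| Sum DoF | $6/5$ | $21/17$ | $91/73$ | $637/509$ | $1.2593\ldots$ |

*Remark 1.* Let $\alpha=(1+i\sqrt3)/2$. Euler's product for the Gamma function gives $p_K\to|\Gamma(1+\alpha)|^{-2}$, so
$$\kappa_K\to\frac{\pi}{\cosh(\pi\sqrt3/2)}.$$
Every additional transmitter helps, but the limit stays below the cooperative value $4/3$. With perfect CSIT, in contrast, $2K/(K+1)$ does approach the cooperative value $2$.

### B. Private and common messages under hybrid CSIT

**Theorem 2.** *Under each of the nine hybrid CSIT models, the DoF region is the set of nonnegative triples satisfying*
$$d_0+d_1+(1-\theta_1)d_2\le1,\qquad d_0+d_2+(1-\theta_2)d_1\le1.\tag{16}$$

*Proof.* Require only Receiver 2 to decode $W_0$. Then (15) holds with $(W_0,W_2)$ in place of $W_2$ and $R_0+R_2$ in place of $R_2$. Lemma 2 with $V=(W_0,W_2)$ gives the second inequality in (16). The first follows by symmetry. Achievability is shown in Section V-A. ∎

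**Table II.** Sum DoF under the hybrid CSIT models

| PP | PD, DP | DD | PN, NP, DN, ND, NN |
|---|---|---|---|
| $\dfrac{2K}{K+1}$ | $\dfrac{K-1+K\kappa_K}{K-1+\kappa_K}$ | $\dfrac{2}{2-\kappa_K}$ | $1$ |

The first and last entries of Table II agree with [3] and [4], [12], respectively.

### C. The blind wiretap channel with helpers

Consider the model 'ND'. Transmitter 1 has a message $W$ for Receiver 2, and the other transmitters are helpers with private randomness only. Receiver 1 is an eavesdropper, and we require $I(W;Y_1|\mathcal H)=o(n)$. The secure DoF is the pre-log of the secrecy capacity. For one helper and linear schemes, it was shown to be $1/3$ in [15].

**Theorem 3.** *With $K-1$ helpers and arbitrary codes, the secure DoF is $\kappa_K$.*

*Proof.* Condition on $\mathcal H$ throughout. The secrecy constraint and Lemma 3(b) give $H(\bar Y_1)\lesssim H(\bar Y_1|W)$. Since Receiver 1 has state N, Lemma 2 with the receivers exchanged gives $H(\bar Y_2)\lesssim H(\bar Y_1)$. Lemma 2 with $V=W$ then gives
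$$(1-\kappa_K)H(\bar Y_2)\lesssim H(\bar Y_2|W).$$
By Fano's inequality and Lemma 3(a),(b), the rate $R$ of $W$ satisfies
$$nR\lesssim H(\bar Y_2)-H(\bar Y_2|W)\lesssim\kappa_K\,n\log P.$$
Achievability is shown in Section V-B. ∎

## IV. Transmission to One Receiver with Minimum Interference

Both achievability proofs rest on a scheme that serves Receiver 1 while occupying as few dimensions as possible at Receiver 2. Noise is omitted in this section and restored in Section V.

**Theorem 4.** *For each CSIT state of Receiver 2, there are an integer $m$ and a linear scheme that sends $m$ symbols in $m$ slots, without using the channel of Receiver 1, such that almost surely:*

1. *the outputs of Receiver 1 determine all $m$ symbols;*
2. *the last $\theta_2m$ outputs of Receiver 2 are linear combinations of its first $(1-\theta_2)m$ outputs.*

*Each input is a combination of its transmitter's own symbols, with a coefficient vector of squared norm at most $K-1$. In the last $\theta_2m$ slots, this norm is at most one.*

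We call the first $(1-\theta_2)m$ slots the *head* of the scheme and the others its *tail*.

*Proof.* For state N, send one symbol in one slot.

For state P, use $K$ slots. In slot $t$, Transmitter $j$ sends $c(t)x_j/g_j(t)$, where $c(t)=\min_j|g_j(t)|$. Receiver 2 always sees a nonzero multiple of $\sum_jx_j$. Receiver 1 decodes because the square matrix $(h_j(t)/g_j(t))_{t,j}$ is almost surely invertible.

Now consider state D. A *relation of order $w$* on a set $S$ of $w$ transmitters is a tuple $(x_j)_{j\in S}$ with two properties. Each *term* $x_j$ is a linear combination of symbols that Transmitter $j$ can compute, and Receiver 2 can compute $\sum_{j\in S}x_j$ linearly from its outputs. A relation of order one is thus a single term known to Receiver 2.

Whenever a relation is created, we multiply it by a positive number so that all its coefficient vectors have norm at most one. This number depends only on past values of $g$, so all terminals know it.

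For example, let $K=3$. Phase one sends 21 symbols in 9 slots and creates six relations of order two. Phase two uses 4 slots to replace them by eight relations of order one, which are sent in the tail. Hence $m=21$ and the tail has 8 slots. We now describe the phases for general $K$.

*Phase one.* A round takes $K$ slots. Transmitter 1 sends $K$ fresh symbols. Every other transmitter sends $K-1$ fresh symbols, followed by the negative of their sum. A round thus carries $K^2-K+1$ symbols, and $\sum_tX_l(t)=0$ for $l\ge2$.

For each $l\ge2$, Receiver 2 computes
$$\sum_{t=1}^K\frac{Y_2(t)}{g_l(t)}=\sum_{j\ne l}u_{jl},\qquad u_{jl}=\sum_{t=1}^K\frac{g_j(t)X_j(t)}{g_l(t)},$$
where we used $u_{ll}=0$. This creates $K-1$ relations of order $K-1$, with $(K-1)^2$ terms in all.

These terms and the $K$ outputs of Receiver 1 determine the symbols of the round. To see this, suppose that they all vanish. Then each vector $(g_j(t)X_j(t))_t$ lies in the kernel of the $(K-1)\times K$ matrix $(1/g_l(t))_{l\ge2,\,t}$. Almost surely, all maximal minors of this matrix are nonzero, so its kernel is spanned by a vector $e$ with no zero entry. Hence $X_j(t)=\beta_je_t/g_j(t)$ for some scalars $\beta_j$, and
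$$0=Y_1(t)=e_t\sum_j\frac{h_j(t)}{g_j(t)}\beta_j,\qquad t=1,\dots,K.$$
Almost surely, this forces all $\beta_j=0$.

*Phase two.* For $w=K-1,K-2,\dots,2$ in turn, we replace the relations of order $w$ by relations of order $w-1$. This phase is empty when $K=2$.

A round takes $w^2-w+1$ relations on the same set $S$ and uses $w$ slots. Choose $j_0\in S$, and label the relations by the set
$$\{0\}\cup\big((S\setminus\{j_0\})\times[w]\big).$$
Write $x_j[a]$ for the term of Transmitter $j$ in relation $a$. Put $a(j_0,t)=0$, and $a(j,t)=(j,t)$ for $j\ne j_0$. In slot $t$, each $j\in S$ sends $x_j[a(j,t)]$, and the other transmitters are silent.

For each $l\in S$ and $t\in[w]$, Receiver 2 computes
$$Y_2(t)-g_l(t)\sum_{j\in S}x_j[a(l,t)]=\sum_{j\in S\setminus\{l\}}\Big(g_j(t)\,x_j[a(j,t)]-g_l(t)\,x_j[a(l,t)]\Big).\tag{17}$$
After the slot, Transmitter $j$ can compute the $j$th summand. So (17) gives $w$ relations on each set $S\setminus\{l\}$, with $w^2(w-1)$ terms in all.

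These new terms and the $w$ outputs of Receiver 1 determine the old terms. Indeed, if all new terms vanish, then
$$g_l(t)\,x_j[a(l,t)]=g_{j_0}(t)\,x_j[0]\qquad\text{for all }j,l\in S,\ t\in[w].\tag{18}$$
It follows that
$$Y_1(t)=g_{j_0}(t)\sum_{j\in S}\frac{h_j(t)}{g_j(t)}\,x_j[0].$$
If these $w$ outputs also vanish, then almost surely all $x_j[0]=0$. By (18), all old terms vanish.

We run $\prod_{v=2}^{K-1}(v^2-v+1)$ rounds of phase one. By downward induction on $w$, the number of relations on each set of size $w$ is a multiple of $\prod_{v=2}^{w}(v^2-v+1)$. The relations can therefore always be divided into complete rounds.

*Phase three.* The terms of the relations of order one are sent, one per slot. These slots form the tail. Receiver 2 already knows every such term, which proves property 2. Receiver 1 learns these terms and works backward through phases two and one, which proves property 1.

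It remains to count. In each round, the number of incoming symbols or terms equals the number of slots plus the number of new terms:
$$K^2-K+1=K+(K-1)^2,\qquad w(w^2-w+1)=w+w^2(w-1).$$
So the total number of slots equals the number $m$ of symbols. The fraction of slots in the tail is
$$\frac{(K-1)^2}{K^2-K+1}\prod_{w=2}^{K-1}\frac{w(w-1)}{w^2-w+1}=\frac{K-1}{K\,p_K}=\kappa_K .\qquad∎$$

## V. Achievability Proof of Theorems 1, 2 and 3

Let all symbols be independent $\mathcal{CN}(0,P/K)$ variables. By the last statement of Theorem 4, the schemes below then meet the power constraint.

Over one block, a receiver observes $Bx+Z$, where $x$ is the vector of symbols and $B$ is a function of the channels with $\mathbb E\|B\|^2<\infty$. Dominated convergence gives
$$\mathbb E\log\det\Big(I+\frac PKBB^\dagger\Big)=\mathbb E[\operatorname{rank}B]\,\log P+o(\log P).\tag{19}$$
The mutual information between a subvector of $x$ and the observation, given the channels, is a difference of two such expressions. If a subvector of length $m'$ is almost surely determined by $Bx$, this mutual information is $m'\log P+o(\log P)$. Different blocks are independent, so random coding across blocks achieves that rate.

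### A. Proof of Theorems 1 and 2

Take copies of the scheme of Theorem 4 carrying $m_1$ symbols for Receiver 1. Take copies of the scheme with the receivers exchanged carrying $m_2$ symbols for Receiver 2.

First send all the heads, in separate slots. Next send the tails for Receiver 1 and the tails for Receiver 2 simultaneously, in $\max(\theta_2m_1,\theta_1m_2)$ slots. Finally send $m_0$ common symbols, one per slot.

By property 2, each receiver can cancel the tails intended for the other. By property 1, it then recovers its own symbols. The total number of slots is
$$T=m_0+\max\big(m_1+(1-\theta_1)m_2,\ \ m_2+(1-\theta_2)m_1\big).$$
By (19), the triple $(m_1,m_2,m_0)/T$ is achievable. These triples are dense in the outer boundary of (16), which proves Theorem 2. The choice $m_0=0$ and $m_1=m_2$ in the model 'DD' proves Theorem 1. ∎

### B. Proof of Theorem 3

Run the scheme of Theorem 4 for state D with $m$ random jamming symbols. In each of the $\kappa_Km$ tail slots, Transmitter 1 adds one information symbol. Let $v$ be the vector of information symbols.

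By property 2, Receiver 2 can remove the jamming from the tail. Hence, over one block,
$$I(v;Y_2|\mathcal H)=\kappa_Km\log P+o(\log P).$$
By property 1, the jamming alone has rank $m$ at Receiver 1, which has only $m$ outputs. So (19) gives $I(v;Y_1|\mathcal H)=o(\log P)$.

Successive blocks form a memoryless wiretap channel with input $v$ and outputs $(Y_r,\mathcal H)$. On such a channel, every rate below $I(v;Y_2|\mathcal H)-I(v;Y_1|\mathcal H)$ per block is achievable with vanishing leakage rate [16]. This gives $\kappa_K$ secure DoF. ∎

## VI. Conclusion

We have determined the sum DoF of the $K\times2$ X channel with delayed CSIT for every $K$, with no restriction on the codes. We have also determined the region of total private and common DoF under all nine hybrid models, and the secure DoF of the blind wiretap channel with any number of helpers. All the converses follow from Lemma 2, and linear schemes of finite length are optimal in every case.

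Our region concerns the total rate to each destination. The finer region for the individual messages $W_{rj}$ is not determined here. Networks with arbitrary numbers of antennas or more than two receivers are also natural next problems.

## Appendix

**Lemma 3.** *The following hold in every CSIT model, for $r=1,2$.*

*(a) $\sum_t\mathbb E\log(1+|\bar Y_r(t)|^2/P)=O(n)$ and $H(\bar Y_r|\mathcal H)\le n\log P+O(n)$.*

*(b) If $A$ and $B$ are functions of $\Omega_{[K]}$, then $|I(A;Y_r|B,\mathcal H)-I(A;\bar Y_r|B,\mathcal H)|=O(n)$.*

*For the next two parts, fix a slot and omit its index. Let $\sigma$ be any nonnegative integer-valued random variable, and put $U_j=\lfloor\bar X_j/2^\sigma\rfloor$.*

*(c) Both $H(\bar Y_1|\sigma,U,h)$ and $H(\bar Y_2|\sigma,U,g)$ are at most $2\mathbb E\sigma+O(1)$.*

*(d) $H(U_l\mid\bar Y_2,\sigma,(U_j)_{j\ne l},g)=O(1)$ for each $l$.*

*Proof.* By symmetry, take $r=2$. A random point of $\mathbb Z[i]$ with second moment $\rho$ has entropy at most $\log(1+\rho)+O(1)$. This follows by adding an independent uniform point of the unit square and applying the Gaussian entropy bound.

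(a) We have $|\bar Y_2(t)|\le\|g(t)\|\,\|\bar X(t)\|+1$. Hence
$$\log(1+|\bar Y_2(t)|^2/P)\le\log(1+\|g(t)\|^2)+\log(1+\|\bar X(t)\|^2/P)+O(1),$$
$$H(\bar Y_2(t)|\mathcal H)\le\mathbb E\log(1+\|g(t)\|^2)+\mathbb E\log\big(1+\mathbb E[\|\bar X(t)\|^2\mid\mathcal H]\big)+O(1).$$
Both claims follow from Jensen's inequality and the power constraint.

(b) The difference $Y_2(t)-\bar Y_2(t)$ is the sum of $Z_2(t)$ and a function of $(\Omega_{[K]},\mathcal H)$ of modulus at most $1+\|g(t)\|_1$. Its second moment is therefore $O(1)$. The Gaussian entropy bound gives $I(\Omega_{[K]};Y_2|\bar Y_2,B,\mathcal H)=O(n)$. Also,
$$H(\bar Y_2|Y_2)\le\sum_tH\big(\langle Y_2(t)\rangle-\bar Y_2(t)\big)=O(n).$$
The claim follows by expanding $I(A;Y_2,\bar Y_2|B,\mathcal H)$ in both orders.

(c) Given $(\sigma,U,g)$, the output lies in a known disc of radius $\sqrt2\,(1+2^\sigma\|g\|_1)$. This disc contains $O(4^\sigma(1+\|g\|_1)^2)$ lattice points. Take logarithms and expectations.

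(d) Given the conditioning, $\bar X_l$ lies in a known disc of radius $\sqrt2\,(1+2^\sigma\|g\|_1)/|g_l|$. The number of grid squares of side $2^\sigma$ that meet this disc is
$$O\Big(\big(1+(1+\|g\|_1)/|g_l|\big)^2\Big).$$
The logarithm of this quantity has finite expectation. ∎

**Lemma 4.** *Let $f_0=1$ and, for $0\le s\le K-1$,*
$$(s+1)(K-s)(f_{s+1}-f_s)-s(K-s-1)(f_s-f_{s-1})=f_s.\tag{20}$$
*Then $f_{K-1}=p_K$.*

*Proof.* Write $(\mathcal Lf)_s$ for the left side of (20), and let $(s)_u=s(s-1)\cdots(s-u+1)$. For $0\le u\le K$, put $\phi_u(s)=(s)_u/(K)_u$. Then $\mathcal L\phi_0=0$, and for $u\ge1$,
$$(\mathcal L\phi_u)_s=\frac{u\,(s)_{u-1}}{(K)_u}\big[s+1+u(K-s-1)\big]=u^2\phi_{u-1}(s)-u(u-1)\phi_u(s).$$

Let $c_0=1$ and $c_u=(p_u-p_{u-1})/u$ for $u\ge1$. Then
$$(u+1)^2c_{u+1}=(u^2-u+1)c_u .$$
Indeed, by (1), both sides equal $1$ for $u=0$ and $p_u/u$ for $u\ge1$.

Since $\phi_K(s)=0$ for $0\le s<K$, it follows that $\sum_{u=0}^Kc_u\phi_u(s)$ satisfies (20). It equals $1$ at $s=0$, so it equals $f_s$. Finally, $\phi_u(K)=1$ and $\phi_u(K-1)=1-u/K$. Equation (20) at $s=K-1$ thus gives
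$$f_{K-1}=K(f_K-f_{K-1})=\sum_{u=1}^Ku\,c_u=p_K .\qquad∎$$
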